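# Factorizing a finite group into conjugates of a subgroup: the counting bound is almost exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite non-nilpotent group $G$, let $\gamma_{\rm cp}(G)$ be the least number of conjugates of a proper subgroup whose product is $G$. We determine $\gamma_{\rm cp}(G)$ for every such $G$ up to an additive error of $7.5\log_2\log_2|G|+4$. The main step shows that a solvable primitive group $G$ of degree $n$ with point stabilizer $H\ne1$ is a product of $\log|G|/\log|H|+O(\log\log n)$ conjugates of $H$. We also prove the sharp bound $\gamma_{\rm cp}(G)\le\lceil\log_2|G|\rceil$.

## 1. Introduction

All groups are finite, actions are on the right, and logarithms are to base 2. For $M\le G$, let $\gamma(G,M)$ be the least $k$ such that $G$ is a setwise product of $k$ conjugates of $M$. Put $\gamma_{\rm cp}(G)=\min_{M<G}\gamma(G,M)$. This is finite exactly when $G$ is not nilpotent.

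### Previous results

Garonzi and Levy [GL] proved that $\gamma_{\rm cp}(G)\le36$ for non-solvable $G$, and that $\gamma_{\rm cp}(G)\le4\log|G|$ for solvable non-nilpotent $G$. They also showed that $\gamma_{\rm cp}(D_{2p})=1+\lceil\log p\rceil$ for odd primes $p$. To my knowledge, the best later results are the following.

* Cannon, Garonzi, Levy, Maróti and Simion [CGLMS] proved that $\gamma_{\rm cp}(G)=3$ for every non-solvable $G$. This is optimal, so only the solvable case remains.
* Garonzi, Levy, Maróti and Simion [GLMS1] proved that a solvable group with Carter subgroup $C$ satisfies $\gamma(G,C)\le1+c_A\log|G:C|$, where $c_A=3/\log5\approx1.292$.
* For an affine primitive group of degree $n=p^d$ with point stabilizer $H\neq1$, the same authors [GLMS1, GLMS2] proved
$$\gamma(G,H)\le1+d\lceil\log p\rceil\le1+c_A\log n.$$

Counting gives the lower bound $\gamma(G,H)\ge\log|G|/\log|H|$. For non-abelian simple $G$ this is the correct order of magnitude, by the solution of the Liebeck–Nikolov–Shalev conjecture [GLPS, L]. In [GLMS2] the authors point out the gap between this lower bound and $\log n$ for primitive groups, and ask whether their upper bound can be improved.

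### New results

Write $M_G$ for the core of $M$ in $G$. For non-nilpotent $G$, define
$$\Lambda(G)=\min\left\{\frac{\log|G/M_G|}{\log|M/M_G|}\;:\;M\text{ a non-normal maximal subgroup of }G\right\}.$$

**Theorem A.** *Every non-nilpotent group $G$ satisfies*
$$\Lambda(G)\le\gamma_{\rm cp}(G)<\Lambda(G)+\tfrac{15}{2}\log\log|G|+4.$$

This follows from a result on affine primitive groups, a class that contains all solvable primitive groups.

**Theorem B.** *Let $G$ be an affine primitive group of degree $n=p^d$ with point stabilizer $H\ne1$. Then*
$$\frac{\log|G|}{\log|H|}\le\gamma(G,H)<\frac{\log|G|}{\log|H|}+\log D+\log\log n+4,$$
*where one may take*

1. *$D=d^{13/2}$ if $H$ is solvable;*
2. *$D=d$ if $p\nmid|H|$;*
3. *$D=|H|$ in all cases.*

Since $d\le\log n$, the error in the first two cases is $O(\log\log n)$. In those cases, $\gamma(G,H)$ is therefore asymptotically equal to the counting bound when $\log|H|=o(\log n/\log\log n)$. When $|H|\ge n^{1/\log\log n}$, it is $O(\log\log n)$, where the previous bound was of order $\log n$.

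We also obtain sharp bounds in terms of the degree or the order alone.

**Theorem C.** *Every affine primitive group $G$ of degree $n$ with point stabilizer $H\ne1$ satisfies $\gamma(G,H)\le1+\lceil\log n\rceil$. Every non-nilpotent group $G$ satisfies*
$$\gamma_{\rm cp}(G)\le\lceil\log|G|\rceil.$$
*Both bounds are attained by $D_{2p}$ for every odd prime $p$.*

The classification of finite simple groups enters only through [CGLMS], which is used to include non-solvable groups in the statements about $\gamma_{\rm cp}$.

### Method

The problem is to write an irreducible module as a sum of few orbits. We follow the two-stage scheme used by Erdős and Rényi [ER] for subset sums: first cover half of the module by a second moment argument, then repeatedly square the density of the uncovered set.

The difficulty is that many orbits may be much smaller than $|H|$. We control these by a weighted count of vector stabilizers (Sections 4 and 5). The squaring step is proved for all irreducible linear groups by an entropy argument (Section 3).

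## 2. Preliminaries

In Sections 2–6, $V=\mathbb F_p^d$, $n=p^d$, and $1\ne H\le GL(V)$ is irreducible. Thus $n\ge3$. The dual $V^*$ is also faithful and irreducible, and $H$ fixes no non-zero vector of $V$ or $V^*$. Put
$$\lambda=\frac{\log n}{\log|H|}.$$
Let $\kappa$ be the least $k$ such that $V=v_1H+\dots+v_kH$ for some $v_i\in V$, where $vH$ denotes the orbit of $v$.

**Lemma 1.** *If $G=V\rtimes H$, then $\gamma(G,H)\le\kappa+1$.*

*Proof.* Suppose that $V$ is the sum of the orbits $O_1,\dots,O_k$, and pick $v_i\in O_i$. Work multiplicatively in $G$. Since $H$ normalizes each $O_i$,
$$Hv_1Hv_2\cdots Hv_kH=O_1\cdots O_kH=G.$$
With $u_i=v_1\cdots v_i$, the left side equals $H(u_1Hu_1^{-1})\cdots(u_kHu_k^{-1})u_k$. Multiply on the right by $u_k^{-1}$. ∎

Define
$$\zeta(k)=\sum_{0\ne\chi\in V^*}|H:C_H(\chi)|^{-k}.$$

**Lemma 2.** *For each integer $k\ge1$, some sum of $k$ orbits has at least $n/(1+\zeta(k))$ elements.*

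*Proof.* Given $v_1,\dots,v_k$, let $\mu$ be the distribution of $\sum_i v_ih_i$, where the $h_i\in H$ are independent and uniform. Let $\psi$ be a non-trivial additive character of $\mathbb F_p$. Parseval's identity gives
$$n\sum_{x\in V}\mu(x)^2=\sum_{\chi\in V^*}\prod_{i=1}^k\bigl|\mathbb E_h\,\psi(\chi(v_ih))\bigr|^2.$$
For uniform $v\in V$, orthogonality of characters gives
$$\mathbb E_v\bigl|\mathbb E_h\,\psi(\chi(vh))\bigr|^2=\Pr_{h,h'}(\chi h=\chi h')=|H:C_H(\chi)|^{-1}.$$
So the average of $n\sum_x\mu(x)^2$ over all $(v_1,\dots,v_k)$ is $1+\zeta(k)$. Choose a tuple for which it is at most this average. By Cauchy–Schwarz, the support of $\mu$ has at least $1/\sum_x\mu(x)^2$ elements. ∎

A real function $f$ on the subspaces of a vector space is *supermodular* if, for all subspaces $U,U'$,
$$f(U+U')+f(U\cap U')\ge f(U)+f(U').$$
The next two lemmas are a form of the measuring argument of Chermak and Delgado [CD].

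**Lemma 3.** *Let $f$ be an $H$-invariant supermodular function on the subspaces of $V^*$, with $f(0)=0$. Then $f(U)\le f(V^*)\dim U/d$ for every $U$.*

*Proof.* Let $c$ be the maximum of $f(U)/\dim U$ over $U\ne0$. The function $g(U)=f(U)-c\dim U$ is supermodular and non-positive. If $g(U)=g(U')=0$, then $g(U+U')\ge-g(U\cap U')\ge0$. So the zeros of $g$ are closed under sums. The sum of all of them is non-zero and $H$-invariant, and hence equals $V^*$. Thus $c=f(V^*)/d$. ∎

**Lemma 4.** *For every $K\le H$ we have $|C_{V^*}(K)|\le|H:K|^\lambda$.*

*Proof.* We have $C_H(U+U')=C_H(U)\cap C_H(U')$ and $C_H(U\cap U')\supseteq C_H(U)C_H(U')$. Therefore $f(U)=-\log|H:C_H(U)|$ is supermodular. Since $f(V^*)=-\log|H|$, Lemma 3 gives
$$\log|H:C_H(U)|\ge\frac{\dim U}{d}\log|H|=\frac{\log|U|}{\lambda}.$$
Take $U=C_{V^*}(K)$ and note that $K\le C_H(U)$. ∎

## 3. One more orbit squares the uncovered density

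The following inequality is of Brascamp–Lieb type; see [CC] for the relation between such inequalities and entropy. We give a direct proof.

**Proposition 5.** *Let $B\subseteq V$ be $H$-invariant, with $|B|=\beta n$. Then there is $v\in V$ such that*
$$\Bigl|\bigcap_{h\in H}(B+vh)\Bigr|\le\beta^2n.$$

*Proof.* Put
$$P=\{(x,v)\in V\times V:\ x-vh\in B\text{ for all }h\in H\}.$$
By averaging over $v$, it suffices to show that $|P|\le\beta^2n^2$. We may assume that $P\ne\emptyset$. For all $a,b\in H$, the set $P$ is invariant under $(x,v)\mapsto(xa,vb)$, because $xa-vbh=(x-vbha^{-1})a$.

Let $Z=(x,v)$ be uniform on $P$, and let $E=(V\times V)^*$. For a subspace $U\le E$, let $Z_U$ be the random tuple $(u(Z))_{u\in U}$. Define
$$\varphi(U)=\log|U|-\operatorname{Ent}(Z_U),$$
where $\operatorname{Ent}$ is Shannon entropy. The variable $Z_{U+U'}$ and the pair $(Z_U,Z_{U'})$ determine each other. Also, $Z_{U\cap U'}$ is a function of each of $Z_U$ and $Z_{U'}$. Submodularity of entropy therefore gives
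$$\operatorname{Ent}(Z_{U+U'})+\operatorname{Ent}(Z_{U\cap U'})\le\operatorname{Ent}(Z_U)+\operatorname{Ent}(Z_{U'}).$$
As $|U+U'|\,|U\cap U'|=|U|\,|U'|$, the function $\varphi$ is supermodular.

For $h\in H$, define a linear injection $\iota_h:V^*\to E$ by $\iota_h(\chi)(x,v)=\chi(x-vh)$, and let $S_h$ be its image. By the invariance of $P$, the distribution of $x-vh$ is independent of $h$ and is $H$-invariant. Hence the supermodular function $f(T)=\varphi(\iota_h(T))$ on the subspaces of $V^*$ is independent of $h$ and is $H$-invariant. Put $c=f(V^*)/d$. Lemma 3 gives
$$\varphi(U)\le c\dim U\quad\text{for all }U\le S_h,\qquad\text{with equality for }U=S_h.\tag{1}$$
Moreover $x-vh$ takes its values in $B$, so
$$cd=\log n-\operatorname{Ent}(x-vh)\ge\log(1/\beta).\tag{2}$$

Suppose that $Q\le E$ satisfies $\varphi(Q)\ge c\dim Q$. By (1),
$$\varphi(Q+S_h)\ge\varphi(Q)+\varphi(S_h)-\varphi(Q\cap S_h)\ge c\dim(Q+S_h).$$
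Starting from $Q=0$ and adding the $S_h$ one at a time, we obtain $\varphi(Q)\ge c\dim Q$ for $Q=\sum_hS_h$.

A pair $(x,v)$ annihilated by every $S_h$ satisfies $x=vh$ for all $h$, so $x=v\in C_V(H)=0$. Thus $\sum_hS_h=E$. Using (2), we conclude that
$$\log(n^2/|P|)=\varphi(E)\ge2cd\ge2\log(1/\beta).\qquad∎$$

**Corollary 6.** *If $k\ge1$ is an integer with $\zeta(k)<1$, then $\kappa\le k+\lceil\log\log n\rceil$.*

*Proof.* By Lemma 2, some sum of $k$ orbits has a complement of density less than $1/2$. If $A$ is any sum of orbits, then $B=V\setminus A$ is $H$-invariant, and the complement of $A+vH$ is $\bigcap_h(B+vh)$. Apply Proposition 5 a total of $j=\lceil\log\log n\rceil$ times. The final complement has density less than $2^{-2^j}\le1/n$, so it is empty. ∎

## 4. Counting vector stabilizers

Lemma 4 bounds the number of vectors with a given stabilizer. To bound the number of stabilizers, we show that each is determined by a few of its random elements. This is done with the help of a complex representation.

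**Definition.** A non-zero finite-dimensional $\mathbb CH$-module $X$ *controls* an $\mathbb F_pH$-module $Y$ if, for all subgroups $J\le K\le H$,
$$C_X(J)=C_X(K)\quad\Longrightarrow\quad C_Y(J)=C_Y(K).$$

**Lemma 7.** *Let $K$ be a group, $X$ a finite-dimensional $\mathbb CK$-module, and $J$ the subgroup generated by $s$ independent uniform elements of $K$. Then*
$$\Pr\bigl(C_X(J)\ne C_X(K)\bigr)\le2^{-s}\dim X.$$

*Proof.* Choose a $K$-invariant inner product. Replacing $X$ by $C_X(K)^\perp$, we may assume that $C_X(K)=0$. The average of the operators $g\in K$ is then zero.

For a subspace $U$ with orthonormal basis $(e_j)$, put
$$\tau(g)=\tfrac12\sum_j\bigl(1+\operatorname{Re}\langle e_jg,e_j\rangle\bigr).$$
This does not depend on the basis, since $\sum_j\langle e_jg,e_j\rangle$ is the trace of the compression of $g$ to $U$. Each summand is non-negative. Choosing a basis that extends an orthonormal basis of $U\cap C_X(g)$ shows that $\dim(U\cap C_X(g))\le\tau(g)$. Therefore
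$$\mathbb E_g\dim(U\cap C_X(g))\le\mathbb E_g\,\tau(g)=\tfrac12\dim U.$$
Iterating gives $\mathbb E\dim C_X(J)\le2^{-s}\dim X$. Now apply Markov's inequality. ∎

**Proposition 8.** *Suppose that $V^*$ is controlled by a module of dimension at most $D$. Put $s=\lceil\log D\rceil+1$. Then $\zeta(k)<1$ for all $k\ge\lambda+s$.*

*Proof.* Write $Y=V^*$, and let $\mathcal K$ be the set of subgroups $C_H(\chi)$ with $\chi\in Y$. The group $H$ belongs to $\mathcal K$ and arises only from $\chi=0$. Every $K\in\mathcal K$ satisfies $K=C_H(C_Y(K))$. So distinct members of $\mathcal K$ have distinct fixed spaces.

Choose $g_1,\dots,g_s\in H$ independently and uniformly, and let $J$ be the subgroup they generate. For $K\in\mathcal K$, let $\mathcal E_K$ be the event that $J\le K$ and $C_Y(J)=C_Y(K)$. These events are pairwise disjoint.

We have $J\le K$ with probability $|H:K|^{-s}$. Conditional on this, the $g_i$ are independent and uniform in $K$. Since $2^{-s}D\le1/2$, Lemma 7 and the definition of control give $\Pr(\mathcal E_K)\ge\frac12|H:K|^{-s}$. Hence $\sum_{K\in\mathcal K}|H:K|^{-s}\le2$. Removing the term $K=H$ leaves
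$$\sum_{K\in\mathcal K\setminus\{H\}}|H:K|^{-s}\le1.$$
Grouping the non-zero $\chi$ by their stabilizers and using Lemma 4, we obtain
$$\zeta(k)\le\sum_{K\in\mathcal K\setminus\{H\}}\frac{|C_Y(K)|-1}{|H:K|^k}<\sum_{K\in\mathcal K\setminus\{H\}}|H:K|^{\lambda-k}\le1.\qquad∎$$

## 5. Small controlling modules

We use two classical results.

**Suprunenko's structure theorem** (see [S, Lemma 2.2] or [OPVV, Theorem 5.1]). Let $M$ be a maximal solvable primitive subgroup of $GL_w(p)$. Then $M$ has normal subgroups $U\le F\le C$, and there is a factorization $w=ae$, such that:

* $U\cup\{0\}$ is a field of matrices of order $p^a$;
* $|M:C|$ divides $a$, and $|F:U|=e^2$;
* $C/F$ is isomorphic to a completely reducible subgroup of $\prod_iSp_{2m_i}(r_i)$, where $e=\prod_ir_i^{m_i}$ is the prime factorization of $e$.

**The Pálfy–Wolf theorem** [P, W]. A solvable completely reducible linear group on a finite vector space $W$ has order at most $|W|^{9/4}$.

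**Lemma 9.** *Let $L$ be a solvable, irreducible, primitive linear group on $W=\mathbb F_p^w$. Then $L$ has a cyclic normal subgroup $A$, possibly trivial, such that $|L:A|\le w^{13/2}$ and no non-identity element of $A$ fixes a non-zero vector.*

*Proof.* If $w=1$, take $A=L$. Otherwise embed $L$ in a maximal solvable subgroup $M$ of $GL(W)$, which is again primitive, and use the notation above. Applying the Pálfy–Wolf theorem to each symplectic factor gives $|C:F|\le(e^2)^{9/4}$. Hence $|M:U|\le ae^{13/2}\le w^{13/2}$. If $1\ne u\in U$, then $u-1$ is a non-zero element of the field $U\cup\{0\}$, so it is invertible. Take $A=L\cap U$. ∎

**Proposition 10.** *In each of the three cases of Theorem B, the module $Y=V^*$ is controlled by a module of dimension at most the stated $D$.*

*Proof.* In case 3, take $X=\mathbb CH$. Then $\dim C_X(J)=|H:J|$, so $J\le K$ and $C_X(J)=C_X(K)$ force $J=K$.

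In case 2, the Brauer character of $Y$ is an ordinary character of $H$. Let $X$ afford it. Since $p\nmid|H|$, we have $\dim C_X(J)=\dim C_Y(J)$ for every $J\le H$, so $X$ controls $Y$.

Now let $H$ be solvable.

*Construction.* Choose a decomposition $Y=W_1\oplus\dots\oplus W_t$ into non-zero subspaces permuted by $H$, with $t\ge1$ maximal. Let $H_i$ be the stabilizer of $W_i$. Then $H$ permutes the $W_i$ transitively, and $H_1$ induces an irreducible primitive group $L$ on $W_1$.

Take $A\trianglelefteq L$ as in Lemma 9, and let $\theta$ be a faithful linear complex character of $A$. Regard $X_1=\operatorname{Ind}_A^L\theta$ as an $H_1$-module, and put
$$X=\operatorname{Ind}_{H_1}^HX_1=X_1\oplus\dots\oplus X_t.$$
The summands are numbered so that $H$ permutes the $X_i$ in the same way as the $W_i$. We have $\dim X\le t(d/t)^{13/2}\le d^{13/2}$.

*A single summand.* Let $R\le L$. There are two cases.

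* If $R\cap A\ne1$, then $C_{W_1}(R)=0$ by Lemma 9. Also $C_{X_1}(R)=0$, because the restriction of $X_1$ to $A$ is a sum of conjugates of $\theta$, all of which are faithful.
* If $R\cap A=1$, then $R$ permutes semiregularly the $|L:A|$ lines that make up the induced module $X_1$. Hence $\dim C_{X_1}(R)=|L:A|/|R|>0$.

In particular, a non-zero value of $\dim C_{X_1}(R)$ determines $|R|$. This proves the following statement for $i=1$, and hence for every $i$ by conjugation.

> $(*)$ Let $J'\le K'\le H_i$ with $C_{W_i}(J')\ne0$. Then $C_{X_i}(J')\ne0$. If moreover $C_{X_i}(J')=C_{X_i}(K')$, then $J'$ and $K'$ induce the same group on $W_i$.

*Control.* Let $J\le K\le H$ with $C_X(J)=C_X(K)$. Write $J_i=J\cap H_i$ and $K_i=K\cap H_i$. The space $C_Y(J)$ is spanned by the vectors
$$y=\sum_{g\in T}y_ig,$$
where $1\le i\le t$, $0\ne y_i\in C_{W_i}(J_i)$, and $T$ is a right transversal of $J_i$ in $J$ containing 1. Fix such a vector $y$. We must show that $K$ fixes it.

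For any $x_i\in C_{X_i}(J_i)$, the vector $x=\sum_{g\in T}x_ig$ is fixed by $J$, and hence by $K$. So its $i$-th component $x_i$ is fixed by $K_i$. Thus $C_{X_i}(J_i)=C_{X_i}(K_i)$, and $(*)$ shows that $K_i$ fixes $y_i$.

By $(*)$ we may also choose $x_i\ne0$. The non-zero components of $x$ are then indexed by the $J$-orbit of $i$, so this orbit is $K$-invariant. Therefore $T$ is also a right transversal of $K_i$ in $K$. Since $K_i$ fixes $y_i$, it follows that $K$ fixes $y$. ∎

## 6. The sharp bound for sums of orbits

**Proposition 11.** $\kappa\le\lceil\log n\rceil$.

*Proof.* Put $k=\lceil\log n\rceil$, and let $m$ be the least size of an orbit on $V^*\setminus\{0\}$. Such an orbit spans $V^*$. Its sum is $H$-fixed, and hence zero. Thus $m\ge d+1$, and the following three cases are exhaustive.

*Case 1: $m\ge4$.* Here $\zeta(k)\le(n-1)4^{-k}\le(n-1)/n^2<1/(n-1)$. By Lemma 2, some sum of $k$ orbits has more than $n-1$ elements, so it equals $V$.

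*Case 2: $d=1$.* We use the binary expansion argument of [GL, GLMS2]. Choose $1\ne h\in H\le\mathbb F_p^\times$, and put $v_i=2^i/(h-1)$ for $0\le i<k$. Then $v_iH\supseteq v_i+\{0,2^i\}$. The sum of these orbits contains a translate of $\{0,1,\dots,2^k-1\}$, which covers $\mathbb F_p$.

*Case 3: $d=2$ and $m=3$.* The group $H$ acts faithfully on a spanning orbit of size 3. So it is a transitive subgroup of $S_3$ and has a normal subgroup $\langle\omega\rangle$ of order 3. An irreducible linear group in characteristic $p$ has no non-trivial normal $p$-subgroup, so $p\ne3$.

The orbit has the form $\{\chi,\chi\omega,\chi\omega^2\}$, spans $V^*$, and has sum zero. Hence $\omega$ is not scalar and $1+\omega+\omega^2=0$. This holds on $V^*$, and therefore also on $V$. Choose $u\in V$ such that $u,u\omega$ is a basis. Since $(\omega-1)(\omega^2-1)=3$ is invertible, we can write $u=v(\omega-1)$ for some $v\in V$. Then
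$$Q:=\{\epsilon_0u+\epsilon_1u\omega+\epsilon_2u\omega^2:\epsilon_i\in\{0,1\}\}=\{0,\pm u,\pm u\omega,\pm u\omega^2\}\subseteq vH+(-v)H.$$

Every vector of $V$ has the form $a_0u+a_1u\omega+a_2u\omega^2$, and adding the same residue to all three $a_i$ does not change it. Three points on the cycle $\mathbb Z/p\mathbb Z$ leave a gap of length at least $p/3$. We may therefore take the $a_i$ to be integers in $[0,2p/3]$.

Put $j=\lfloor k/2\rfloor$. Then $2^j\ge p/\sqrt2>2p/3$. Expanding the $a_i$ in binary gives
$$V=Q+2Q+\dots+2^{j-1}Q,$$
where $2^iQ=\{2^iq:q\in Q\}$. Each summand lies in a sum of two orbits, so $\kappa\le2j\le k$. ∎

## 7. Proofs of the theorems

**Proof of Theorem B.** Write $G=V\rtimes H$, with $H\le GL(V)$ irreducible. A product of $k$ conjugates of $H$ has at most $|H|^k$ elements, which gives the lower bound.

By Propositions 8 and 10, $\zeta(k)<1$ for $k=\lceil\lambda\rceil+\lceil\log D\rceil+1$. Corollary 6 and Lemma 1 then give
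$$\gamma(G,H)\le\lceil\lambda\rceil+\lceil\log D\rceil+\lceil\log\log n\rceil+2<\lambda+\log D+\log\log n+5.$$
Finally, $\lambda+1=\log|G|/\log|H|$. ∎

We use two standard facts in the remaining proofs. First, every conjugate of $M$ contains $M_G$, so
$$\gamma(G,M)=\gamma(G/M_G,M/M_G).\tag{3}$$
Second, if $G$ is solvable and $M$ is a non-normal maximal subgroup, then $G/M_G$ is an affine primitive group of degree $|G:M|$ with non-trivial point stabilizer $M/M_G$.

**Proof of Theorem A.** Suppose that $G$ is a product of $k$ conjugates of a proper subgroup. Enlarge that subgroup to a maximal subgroup $M$. Then $G$ is a product of $k$ conjugates of $M$, so $M$ is not normal and $|G/M_G|\le|M/M_G|^k$. Thus $k\ge\Lambda(G)$.

If $G$ is non-solvable, the upper bound holds because $\gamma_{\rm cp}(G)=3$ [CGLMS]. If $G$ is solvable, choose $M$ attaining $\Lambda(G)$, and put $n=p^d=|G:M|$. By (3) and case 1 of Theorem B,
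$$\gamma_{\rm cp}(G)\le\gamma(G,M)<\Lambda(G)+\tfrac{13}{2}\log d+\log\log n+4.$$
Now use $d\le\log n\le\log|G|$. ∎

**Proof of Theorem C.** The first assertion follows from Lemma 1 and Proposition 11.

If $G$ is solvable and non-nilpotent, choose a non-normal maximal subgroup $M$. Since $|M|\ge2$, the first assertion and (3) give
$$\gamma_{\rm cp}(G)\le1+\lceil\log|G:M|\rceil\le\lceil\log|G|\rceil.$$
If $G$ is non-solvable, then $\gamma_{\rm cp}(G)=3<\log|G|$.

The non-normal maximal subgroups of $D_{2p}$ have order 2 and index $p$. Counting therefore shows that at least $\lceil\log(2p)\rceil=1+\lceil\log p\rceil$ conjugates are needed, so both bounds are attained. ∎

**Corollary 12.** *If $G$ is non-nilpotent and $q$ is the smallest prime divisor of $|G|$, then*
$$\gamma_{\rm cp}(G)<\frac{\log|G|}{\log q}+\tfrac{15}{2}\log\log|G|+4.$$
*For every prime $q$, the coefficient $1/\log q$ is best possible.*

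*Proof.* In the definition of $\Lambda(G)$ we have $|M/M_G|\ge q$, so the bound follows from Theorem A. For each of the infinitely many primes $p\equiv1\pmod q$, the non-abelian group $G$ of order $pq$ has $\gamma_{\rm cp}(G)\ge\Lambda(G)=\log|G|/\log q$. ∎

I do not know whether the error term in Theorem A can be replaced by an absolute constant.
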